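\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
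\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\h}{\mathsf h}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tP}{\widetilde P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm d}

\title[Sharp bound for eigenvector overlaps]{The sharp logarithmic bound for eigenvector overlaps of non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a large real or complex $n\times n$ matrix with centred i.i.d.\ entries, we prove that the maximum of $(1+n|\sigma-\sigma'|^2)|\la r,r'\ra|^2$ over all unit eigenvectors $r,r'$, with eigenvalues $\sigma,\sigma'$, is $(2+o(1))\log n$. We also find the exact exponent of its upper tail, which depends on the symmetry class. This replaces the factor $n^\xi$ in the overlap bound of Cipolloni, Erd\H os and Xu by the optimal order $\log n$, under the same assumptions and in the whole spectrum. The main tool is a Gaussian tail bound for the departure from normality on invariant subspaces of fixed dimension.
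\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $n\times n$ matrix with independent, identically distributed, centred entries of variance $1/n$. The eigenvectors of $X$ are not orthogonal. The angles between them enter the overlaps $\mathcal O_{ij}=\la r_j,r_i\ra\la l_j,l_i\ra$ of Chalker and Mehlig \cite{CM}, formed from a bi-orthogonal family of right and left eigenvectors. These govern the response of the spectrum to perturbations.

For the complex Ginibre ensemble the angles are explicit. Let $r,r'$ be unit eigenvectors with eigenvalues $\sigma\ne\sigma'$, and let $t$ be the off-diagonal entry of the Schur form of $X$ on their span. For any matrix,
\begin{equation}\label{schur}
|\la r,r'\ra|^2=\frac{|t|^2}{|t|^2+|\sigma-\sigma'|^2},
\end{equation}
and in the Ginibre case $\sqrt n\,t$ is a standard complex Gaussian. Benaych-Georges and Zeitouni \cite{BZ} used \eqref{schur} to obtain sub-Gaussian tails for a class of invariant ensembles, and Bourgade and Dubach \cite{BD} computed second moments of the Ginibre overlaps. Without invariance, the best bound we know is that of Cipolloni, Erd\H os and Xu \cite[Theorem 2.2]{CEX}. For every $\xi>0$, with very high probability,
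\begin{equation}\label{old}
\M_n:=\sup\,(1+n|\sigma-\sigma'|^2)\,|\la r,r'\ra|^2\le n^\xi ,
\end{equation}
where the supremum is over all pairs of unit right eigenvectors.

What is the true size of $\M_n$? We prove, under the assumptions of \cite{CEX}, that $\M_n/\log n\to2$ in probability and that
\[
\P(\M_n\ge s\log n)=n^{-\beta(s-2)/2+o(1)},\qquad s\ge2,
\]
with $\beta=1$ for real and $\beta=2$ for complex matrices. All eigenvalues are covered, including those at the edge, those near the real axis and those in ill-conditioned clusters.

We now describe the proof. The bound \eqref{old} comes from a two-resolvent local law on a scale that contains many singular values, and such an estimate does not see the tail of a single overlap. We use it only as an a priori input, and prove that the Schur entries have Gaussian tails by an integration by parts. There are two difficulties.

The first is that eigenvectors in ill-conditioned clusters are too unstable for a cumulant expansion. Given a small matrix $Z$, we therefore sample a Gaussian matrix $R$ with $XR\approx RZ$. It depends smoothly on $X$. If $Z$ is close to the Schur form of $X$ on an invariant subspace, then $R$ is nearly an isometry with probability at least $n^{-\epsilon}$. We estimate the overall probability that $R$ is nearly an isometry by conjugating $Z$ towards a normal matrix. The derivative in $Z$ can be exchanged for a derivative in $X$, and integration by parts then produces the factor $\exp(-\frac{\beta n}2\Tr Z^*Z)$.

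The second difficulty is that an error of size $n^\xi$ in this computation would appear in the exponent. Such an error is caused by the normalising determinant of the law of $R$. Along the directions we use, this determinant is a nonnegative polynomial of bounded degree. Averaging it over these directions gives a weight whose logarithmic derivative is bounded deterministically, and the averaging costs only a small power of $n$ outside the exponent.

Several ingredients have predecessors. Gaussian vectors whose covariance is a resolvent appear in the partial Schur method of Maltsev and Osman \cite{MO}. The cumulant expansion goes back to \cite{KKP}, and our gain in its third order term is akin to the unmatched index argument of \cite{SX}. Inner products between left and right singular vectors were bounded in the bulk in \cite{CEHS} and at the edge in \cite{Osm}; we prove a version that is uniform in the spectrum. Small singular values of $X-z$ were studied in \cite{EJ} for entries with a density.

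For the supremum norm of eigenvectors, the optimal logarithmic order was obtained by Cipolloni and Landon \cite{CL} for i.i.d.\ matrices, and the optimal constant by Benigni and Lopatto \cite{BL} for Wigner matrices. Limit laws are known for diagonal overlaps \cite{BD,Fyo,Osm,Real} and for projections of eigenvectors on fixed directions \cite{DYYY}. These results do not address $\M_n$.

\subsection*{Conventions and notations}
We write $f\lesssim g$ if $f\le Cg$, and $f\sim g$ if $f\lesssim g\lesssim f$. An event holds \emph{with very high probability} if its complement has probability at most $n^{-D}$ for every $D$ and all large $n$. We write $f\prec g$ if $|f|\le n^cg$ with very high probability for every $c>0$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$.

Throughout, $D$ is arbitrarily large, $\epsilon>0$ is small, and $\xi>0$ is small in terms of $\epsilon$ and $D$. We write $f\preceq g$ if $f\le n^{C\xi}g$. Constants $C$ in exponents of $n$ do not depend on $\xi,\epsilon,D$.

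A \emph{cutoff} is a function $\theta=\theta_0^P$, where $\theta_0$ is smooth with values in $[0,1]$ and bounded derivatives. The integer $P$ is taken so large that
\begin{equation}\label{cutoff}
|\theta^{(j)}(t')|\le n^\xi\theta(t)+n^{-D},\qquad 0\le j\le6,\quad |t-t'|\le n^{-\xi}.
\end{equation}
To check that this is possible, distinguish whether or not $\theta_0(t)\ge n^{-\xi/10}$.

\section{Main results}

We consider $X\in\F^{n\times n}$, with $\F=\R$ ($\beta=1$) or $\F=\C$ ($\beta=2$), whose entries are independent copies of $n^{-1/2}\chi$. Our hypothesis is that of \cite{CEX}.

\begin{assumption}\label{ass}
We have $\E\chi=0$, $\E|\chi|^2=1$ and $\E|\chi|^p<\infty$ for all $p$. In the complex case also $\E\chi^2=0$.
\end{assumption}

The law of $\chi$ may be discrete, and the spectrum need not be simple.

\begin{theorem}\label{main}
Under Assumption \ref{ass}, the quantity $\M_n$ from \eqref{old} satisfies $\M_n/\log n\to2$ in probability. Moreover, for every fixed $s\ge2$,
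\begin{equation}\label{tail}
\lim_{n\to\infty}\frac{\log\P(\M_n\ge s\log n)}{\log n}=-\frac\beta2(s-2).
\end{equation}
The same holds for left eigenvectors.
\end{theorem}

The heavier tail in the real case is already produced by the pairs $(\sigma,\bar\sigma)$.

Let $l,l'$ denote unit left eigenvectors for $\sigma,\sigma'$, that is, $X^*l=\bar\sigma l$ and $X^*l'=\bar\sigma'l'$. Set
\begin{align*}
\M_n^+&:=\sup\,(1+n|\sigma-\sigma'|^2)\big(|\la r,r'\ra|^2+|\la l,l'\ra|^2\big),\\
\M_n^{\mathcal O}&:=\sup\,(1+n|\sigma-\sigma'|^2)\,|\la r,r'\ra\la l,l'\ra| .
\end{align*}
For simple spectrum, $\M_n^{\mathcal O}=\max_{i,j}(1+n|\sigma_i-\sigma_j|^2)|\mathcal O_{ij}|/\sqrt{\mathcal O_{ii}\mathcal O_{jj}}$. These are the two quantities that are bounded by $n^\xi$ in \cite[Theorem 2.2]{CEX}.

\begin{corollary}\label{cor}
For any $\epsilon,D>0$ and large $n$, with probability at least $1-n^{-D}$,
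\[
\M_n^{\mathcal O}\le\tfrac12\M_n^+\le\Big(2+\frac{2D}\beta+\epsilon\Big)\log n .
\]
Conversely, $\M_n^{\mathcal O}\ge(1-\epsilon)\log n$ with probability tending to one.
\end{corollary}

\begin{remark}
The corollary shows that both quantities have order exactly $\log n$, but it determines their leading constants only within a factor of two. We expect the lower bound to be the truth. We also do not identify the fluctuations of $\M_n$ around $2\log n$.
\end{remark}

\section{Proof strategy: Departure from normality}

In Section \ref{sec:ll} we recall the local laws that we use. In Section \ref{sec:dep} we state the two main technical results and deduce Theorem \ref{main} and Corollary \ref{cor} from them.

\subsection{Local laws for the resolvent}\label{sec:ll}
For $z\in\C$ and $\eta>0$ put $Y=X-z$ and
\[
Q=\eta^2(Y^*Y+\eta^2)^{-1},\quad \tQ=\eta^2(YY^*+\eta^2)^{-1},\quad S=(Y^*Y+\eta^2)^{-1}Y^*,\quad q=\Tr Q .
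\]
Up to scalar factors these are the blocks of the resolvent of the Hermitisation of $Y$:
\[
\G:=\begin{pmatrix}-\eta^2&Y\\Y^*&1\end{pmatrix}^{-1}=\begin{pmatrix}-\eta^{-2}\tQ&S^*\\S&Q\end{pmatrix}.
\]
We have $SY=1-Q$, $YS=1-\tQ$, $\eta^2SS^*=Q(1-Q)$ and $\eta^2S^*S=\tQ(1-\tQ)$. Define the control parameters
\[
\rho=(1-|z|)_+^{1/2}+\eta^{1/3},\qquad K=n\eta\rho,\qquad \tau=\eta/\rho .
\]
They satisfy $\rho^2\sim(1-|z|)_++\tau$ and $\tau^2\le K/n\le\rho^4$. Let $\eta_z\le n^{-3/4+15\xi}$ be the value of $\eta$ at which $K=n^{20\xi}$. Let $v>0$ solve $v((\eta+v)^2+|z|^2)=\eta+v$. A prime indicates evaluation at $(z',\eta')$.

\begin{theorem}[\cite{AEK,CEX}]\label{known}
With very high probability $\|X\|\le3$, and the spectrum of $X$ lies in $\DD:=\{|z|\le1+n^{-1/2+\xi}\}$. Simultaneously for $|z|,|z'|\le1+2n^{-1/2+\xi}$, $\eta_z\lesssim\eta\le2$ and $\eta_{z'}\lesssim\eta'\le2$, we have
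\begin{gather}
v\sim\rho,\qquad q-n\eta v\prec1,\qquad Q_{aa}+\tQ_{aa}\prec K/n,\label{ll1}\\
\Tr QQ'+\Tr\tQ\tQ'\prec\frac{KK'}{1+n|z-z'|^2}.\label{ll2}
\end{gather}
The estimate on $q$ also holds for $2\le\eta\le n^2$.
\end{theorem}

The norm bound is classical, and the spectral radius bound is \cite[Theorem 2.1]{AEK}. The estimates \eqref{ll1} are the single resolvent law, as stated in \cite[Theorem 3.1]{CEX}. The bound \eqref{ll2} follows from \cite[Lemma 3.3 and Theorem 3.5]{CEX}; it is trivial when $n|z-z'|^2\le1$. Here and below, estimates are made simultaneous in the spectral parameters by a grid argument.

\subsection{Invariant subspaces}\label{sec:dep}
For a $k\times k$ matrix $T$ with eigenvalues $z_j$, let
\[
\dep(T):=\|T\|_2^2-\sum_j|z_j|^2
\]
be the square of Henrici's departure from normality \cite{Hen}. It equals the sum of the squared moduli of the off-diagonal entries in any complex Schur form of $T$. For an $X$-invariant subspace $E$ we write $\dep(E)=\dep(X|_E)$; this is increasing in $E$. A \emph{cell} is a square of side $n^{-1/2}$ in $\C$.

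\begin{theorem}\label{thm:dep}
Fix $k\in\mathbb N$ and $s,\epsilon>0$.
\begin{enumerate}
\item[(i)] We have $n\dep(E)\prec1$, simultaneously for all $k$-dimensional invariant subspaces $E\subset\C^n$.
\item[(ii)] Let $\mathcal C_1,\dots,\mathcal C_k$ be deterministic cells. The probability that there is a $k$-dimensional invariant subspace $E\subset\F^n$, with eigenvalues $\sigma_j\in\mathcal C_j$ and $n\dep(E)\ge s\log n$, is at most $n^{-\beta s/2+\epsilon}$. This holds for large $n$, uniformly in the cells.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:lower}
Fix $s_1,s_2\ge0$. Let $p_n$ be the probability that there are two eigenvalues with
\[
n|\sigma-\sigma'|^2|\la r,r'\ra|^2\ge s_1\log n,\qquad n|\sigma-\sigma'|^2|\la l,l'\ra|^2\ge s_2\log n .
\]
If $s_1+s_2<2$, then $p_n\to1$. Otherwise $p_n\ge n^{-\beta(s_1+s_2-2)/2-o(1)}$.
\end{proposition}

Part (i) is proved in Section \ref{sec:apriori}, part (ii) in Section \ref{sec:flow}, and the proposition in Section \ref{sec:lower}.

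\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The lower bounds are the cases $(s_1,s_2)=(s,0)$ and $(1-\epsilon,1-\epsilon)$ of Proposition \ref{prop:lower}. Left eigenvectors are right eigenvectors of $X^*$, which also satisfies Assumption \ref{ass}. The upper bound in the corollary therefore follows from the upper bound in \eqref{tail}, which we now prove.

Let $\delta=\sigma'-\sigma\neq0$. By \eqref{schur}, $|\delta|^2|\la r,r'\ra|^2\le\dep(E)$ for every invariant $E$ containing $r$ and $r'$. In the complex case we take $E=\operatorname{span}(r,r')$ and sum Theorem \ref{thm:dep}(ii) over $O(n^2)$ pairs of cells. This gives the bound $n^{2-s+o(1)}$.

In the real case we take $E=\operatorname{span}(r,\bar r,r',\bar r')$, the complexification of a real invariant subspace of dimension at most four. Put $\varrho=n^{-1/2+\epsilon}$. Consider first the pairs for which $|\Im\sigma|,|\Im\sigma'|\le\varrho$, or $|\sigma-\sigma'|\le\varrho$, or $|\bar\sigma-\sigma'|\le\varrho$. They involve $O(n^{1+2\epsilon})$ configurations of cells, so they contribute at most $n^{1-s/2+3\epsilon}$.

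For the remaining pairs we may assume that $\sigma'$ has distance at least $\varrho$ from $\sigma$, $\bar\sigma$ and $\bar\sigma'$. Let $P$ be the orthogonal projection onto $E_1=\operatorname{span}(r,\bar r)$. Let $N$ be the restriction of $PX$ to $E\ominus E_1$, so that $\|N\|_2^2\le\dep(E)\prec1/n$. The vector $w=(1-P)r'$ satisfies
\[
Nw=(\sigma'-X)Pr'.
\]
In a Schur basis of $E_1$ that begins with $r$, the matrix of $\sigma'-X$ has diagonal entries of modulus at least $\varrho$, the first being $\delta$. Its off-diagonal entry is $\prec n^{-1/2}$. Hence
\[
\|Pr'\|=o(1),\qquad \|Nw\|\ge(1-o(1))\,|\delta|\,|\la r,r'\ra| .
\]
Also $\la r',\bar r'\ra=o(1)$ by \eqref{schur} and Theorem \ref{thm:dep}(i), so $w,\bar w$ are almost orthonormal. Since $N\bar w=\overline{Nw}$, we obtain $\dep(E)\ge(2-o(1))|\delta|^2|\la r,r'\ra|^2$. Summing over $O(n^2)$ configurations gives $n^{2-s+o(1)}$, which is at most $n^{1-s/2+o(1)}$ for $s\ge2$.
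\end{proof}

\section{A priori bounds: Proof of Theorem \ref{thm:dep}(i)}\label{sec:apriori}

\subsection{Integration by parts}
Let $\partial_{ab}$ be the derivative in $X_{ab}$, understood as the Wirtinger derivative if $\beta=2$. For a matrix valued function $V$ put $\dv V=\sum_{a,b}\partial_{ab}V_{ab}$ and $\partial_V=\sum_{a,b}V_{ab}\partial_{ab}$. We write $\partial^\alpha$ for any derivative of order at most five in the real coordinates of $X$. Let $\NN(X)$ be the set of matrices obtained from $X$ by multiplying one entry by a number in $[0,1]$. Define
\[
[f]_X:=\sup\{|\partial^\alpha f_{ab}(X')|:\ a,b,\alpha,\ X'\in\NN(X)\}.
\]

\begin{lemma}\label{ibp}
Let $f:\F^{n\times n}\to\C^{n\times n}$ be of class $C^5$, with $[f]_X$ polynomially bounded in $n$ and $\|X\|$. Assume that $f(OXO^t)=Of(X)O^t$ for all real orthogonal $O$. Then, for any $c>0$,
\[
\big|\E[n\Tr X^*f-\dv f]\big|\le n^{1+c}\,\E[f]_X+n^{-D}.
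\]
\end{lemma}

The proof is in Appendix \ref{app}. In our applications the polynomial bound is evident, and it makes the contribution of exceptional events negligible. When $f$ involves auxiliary Gaussian vectors $g$, the equivariance holds after taking the expectation $\E_g$ over them.

\subsection{Left and right singular vectors}
For $\eta_z\le\eta\le1$ define the positive operators
\[
A=A_{z,\eta}=\int_\eta^2\frac{Q(z,\zeta)}{K(z,\zeta)}\frac{\dd\zeta}\zeta,\qquad
B=B_{z,\eta}=\int_\eta^2\frac{\tQ(z,\zeta)}{\tau(z,\zeta)}\frac{\dd\zeta}\zeta .
\]
They decrease in $\eta$, and we set $A_z=A_{z,\eta_z}$, $B_z=B_{z,\eta_z}$. They are functions of $Y^*Y$ and $YY^*$, respectively. At a singular value $\lambda$, with $\lambda_*=(\lambda\vee\eta)\wedge1$, their values are $\sim1/K(z,\lambda_*)$ and $\gtrsim1/\tau(z,\lambda_*)$. Since $K\tau=n\eta^2$, it follows that
\begin{equation}\label{GD}
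\|A\|\lesssim\frac1K,\qquad \|\sD^{-1/2}\G\sD^{-1/2}\|\lesssim1,\qquad \sD:=\diag\Big(\frac nKB,\,KA\Big).
\end{equation}
In particular $\|A^{-1/2}SB^{-1/2}\|\lesssim\sqrt n$. Theorem \ref{known} gives
\begin{equation}\label{AB}
A_{aa}\prec\frac1n,\qquad B_{aa}\prec1,\qquad \Tr A_zA_{z'}\prec\frac1{1+n|z-z'|^2}.
\end{equation}
The derivative of $\G$ in a direction $W$ is $-\G\mathcal W\G$, where
\begin{equation}\label{dir}
\mathcal W=\begin{pmatrix}0&W\\W^*&0\end{pmatrix},\qquad \|\sD^{1/2}\mathcal W\sD^{1/2}\|=\sqrt n\,\|B^{1/2}WA^{1/2}\| .
\end{equation}
This norm is $\prec1$ when $W$ is a matrix unit. As $X_{ab}\prec n^{-1/2}$, a Neumann series shows that
\begin{equation}\label{calc}
\|\sD^{-1/2}\,\partial^\alpha\G(X')\,\sD^{-1/2}\|\prec1,\qquad X'\in\NN(X),
\end{equation}
and the matrix has bounded rank if $\alpha\ne0$. In such statements $A$, $B$ and $\sD$ are always frozen at $X$.

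\begin{proposition}\label{eth}
Simultaneously for $z,z'\in\DD$ and $\eta_z\le\eta\le1$,
\begin{equation}\label{BA}
\Tr B_zA_{z'}\prec1,\qquad \Tr S+n\bar z\prec n\tau+\sqrt n .
\end{equation}
If $z'=z$ and $\eta_z\le\eta'\le\eta$, then simultaneously for all vectors $w=Q'^{1/2}u$,
\begin{equation}\label{two}
\frac{w^*\tQ w}\tau\prec\|w\|^2+\frac{K'\|u\|^2}{K^{1/12}},\qquad \|w\|^2\prec\frac{w^*\tQ w}\tau+\frac{K'\|u\|^2}{K^{1/12}} .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\Tr B_zA_{z'}\prec\Gamma$ on a disc, for both $X$ and $X^*$, with a deterministic $\Gamma\ge1$. This is trivial for $\Gamma=n^3$ and radius $1+2n^{-1/2+\xi}$. We show that $\Gamma$ can be replaced by $\Gamma_1=\sqrt\Gamma+n^{-\xi}\Gamma$ if the radius is decreased by $n^{-1/2}$. Finitely many iterations then bring $\Gamma$ below any power of $n$.

\emph{Step 1: The trace of $S$.} Consider
\[
h=\log\det(Y^*Y+\eta^2),\qquad h_0=n\log\big((\eta+v)^2+|z|^2\big)-nv^2 .
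\]
We have $\partial_\eta h=2q/\eta$ and $\partial_\eta h_0=2nv$. Integrating \eqref{ll1} from $\eta$ to $n^2$ gives $h-h_0\prec1$. Next, $\partial_zh=-\Tr S$ and $\partial_z\partial_{\bar z}h=\eta^{-2}\Tr Q\tQ\prec n\Gamma$. Also $\partial_zh_0=n\bar z\mathfrak u$, where $\mathfrak u=v/(\eta+v)=1-O(\tau)$. Differentiating the relation $\eta^2\mathfrak u/(1-\mathfrak u)^2=1-\mathfrak u|z|^2$ shows that $0\le\partial_z\partial_{\bar z}h_0\le n$. The gradient estimate for Poisson's equation, applied to $h-h_0$ on a disc of radius $(n\Gamma)^{-1/2}$, yields
\begin{equation}\label{trS}
\Tr S+n\bar z\prec n\tau+\sqrt{n\Gamma}.
\end{equation}

\emph{Step 2: A quadratic form.} Assume that $\tau'\le\tau$ and $|z-z'|\le\sqrt{K/n}$. Put
\[
\mathcal D=1-\tQ+cS^*-\frac q{n\eta^2}\tQ,\qquad c=\bar z+\frac1n\Tr S'\prec\sqrt{K/n}+\sqrt{\Gamma/n}.
\]
Let $g,\tilde g$ be independent standard complex Gaussian vectors, and set $(\tilde x,x)=\G'(\eta'\tilde g,g)$ and $y=Sx$. Then $\tilde x$ and $x$ are independent Gaussians with covariances $\tQ'/\eta'^2$ and $Q'$. By \eqref{AB} and \eqref{calc}, every derivative of $(\tilde x,x)$ on $\NN(X)$ has the form $\sD'^{1/2}u$ with $\|u\|\prec1$. Hence the following bounds hold on $\NN(X)$, and also for all derivatives of $x$ and $y$:
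\[
\|x\|^2\prec K',\quad |x_a|^2\prec\frac{K'}n,\quad \|B^{1/2}x\|^2\prec K'\Gamma,\quad \|y\|^2\prec\frac{nK'\Gamma}K,\quad |y_b|^2\prec K'\Gamma .
\]
Moreover $\partial^\alpha q\prec1$ and $\partial^\alpha c\prec\sqrt{\Gamma/n}$ for $\alpha\neq0$. Therefore
\[
F:=\frac{x^*\mathcal Dx}{K'\Gamma},\quad V:=\frac{xy^*}{nK'\Gamma}\qquad\text{satisfy}\qquad \partial^\alpha F\prec1,\quad n\,\partial^\alpha V_{ab}\prec n^{-1/2}.
\]
We use $\dd x=-S'\dd Y\,x-Q'\dd Y^*\tilde x$ and $\dd S^*=\eta^{-2}\tQ\,\dd Y\,Q-S^*\dd Y^*S^*$ to compute
\[
n\Tr X^*xy^*-\dv(xy^*)=n\,x^*\mathcal Dx+\tilde x^*x\Tr Q'S^*+1_{\beta=1}\big(\tilde x^tQ'\bar y+x^*\bar S\bar S'x+y^*\bar Sx\big).
\]
All terms after the first are $\prec\nu:=nK'\Gamma K^{-1/2}$. To see this, use
\[
\|Sw\|\lesssim\sqrt{n/K}\,\|B^{1/2}w\|,\qquad \Tr Q'S^*\prec K'\sqrt{n\Gamma/K},\qquad \tilde x^*x\prec\sqrt{n\Gamma}.
\]
In the real case, complex conjugation replaces $z'$ by $\bar z'$. So $\bar x$ obeys the same bounds as $x$, and $|\tilde x^tx|+\|Q'^t\tilde x\|\prec\sqrt{n\Gamma}$.

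Now take $W=xy^*$, or its conjugate in the real case. The norm in \eqref{dir} is $\prec\nu$ at both $(z,\eta)$ and $(z',\eta')$, and $\|\sD'^{1/2}\mathcal W(\tilde x,x)\|\prec\nu$. The bounds that gave $\partial^\alpha F\prec1$ thus give $\partial_VF,\partial_V\bar F\prec K^{-1/2}$. Lemma \ref{ibp} with $f=\E_g[VF^{p-1}\bar F^p]$ yields, for every $p\ge3$,
\[
\E|F|^{2p}\prec K^{-1/2}\sum_{j=1}^6\E(|F|+n^{-1/2})^{2p-j}.
\]
Hence $F\prec K^{-1/12}$. Computing the second moment of $F$ in the Gaussian variables, we get
\begin{equation}\label{Dbound}
|\Tr Q'\mathcal D|+\|Q'^{1/2}\mathcal DQ'^{1/2}\|\prec K'\Gamma K^{-1/12}.
\end{equation}

\emph{Step 3: Conclusion.} We claim that
\begin{equation}\label{Theta}
\Theta:=\frac{\Tr\tQ Q'}{n\eta\eta'}\prec\Gamma_1\min\Big\{\frac\rho{\rho'},\frac{\rho'}\rho\Big\}.
\end{equation}
Integrating this over the scales gives $\Tr B_zA_{z'}\prec\Gamma_1$. The claim is symmetric under $X\to X^*$, so we may assume $\tau'\le\tau$. Then $\rho'^2\lesssim\rho^2+|z-z'|$.

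If $|z-z'|\le\sqrt{K/n}$, then $\rho'\lesssim\rho$. Since $q/(n\eta^2)\sim1/\tau$, the trace bound in \eqref{Dbound} gives $\Tr\tQ Q'\prec\tau K'\Gamma_1$, which is \eqref{Theta}.

If $|z-z'|>\sqrt{K/n}$, we write $(z-z')\tQ^{1/2}Q'^{1/2}=\tQ^{1/2}(Y'-Y)Q'^{1/2}$. This gives
\[
|z-z'|^2\Tr\tQ Q'\le2(\eta'^2q+\eta^2q'),\qquad\text{so}\qquad \Theta\lesssim\frac{\eta\rho'}{|z-z'|^2}\le\frac{\rho'}\rho .
\]
If in addition $\rho'\ge C\rho$ with $C$ large, then $|z-z'|\gtrsim\rho'^2$ and $\Theta\lesssim\eta/\rho'^3\le\rho/\rho'$. This proves \eqref{Theta} and hence \eqref{BA}.

Finally, \eqref{two} follows from the norm bound in \eqref{Dbound} with $\Gamma=1$, because $c\,w^*S^*w\prec\|w\|(w^*\tQ w/\tau)^{1/2}$.
\end{proof}

From now on $\cE$ denotes the very high probability event on which the estimates above hold, for $X$ and $X^*$, with a factor $n^\xi$ in place of $\prec$.

\subsection{Triangular systems}
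Let $Z\in\C^{k\times k}$ be upper triangular, with diagonal entries $z_j\in\DD$ and $n\dep(Z)\preceq1$. An index $j$ on $Y,Q,\tQ,S,A,B$ means evaluation at $(z_j,\eta_{z_j})$. On $n\times k$ matrices $R$, with columns $R_j$, define
\[
LR=XR-RZ,\qquad (\bA R)_j=A_jR_j,\qquad (\bB R)_j=B_jR_j .
\]
The diagonal matrices $\h_0=\diag(\eta_{z_j})$ and $\h=n^{-\epsilon}\h_0$ act by right multiplication. Set
\[
\G_Z=\begin{pmatrix}-\h^2&L\\L^*&1\end{pmatrix}^{-1},\qquad \sD_Z=\diag(n\bB,\bA).
\]

\begin{lemma}\label{tri}
On $\cE$, if $LR=F+\Psi\h_0$, then
\begin{equation}\label{low}
\|\bA^{-1/2}R\|_2\preceq\|R\|_2+\|\Psi\|_2+\sqrt n\,\|\bB^{1/2}F\|_2 .
\end{equation}
Moreover $\|\sD_Z^{-1/2}\G_Z\sD_Z^{-1/2}\|\preceq n^{2\epsilon}$.
\end{lemma}

\begin{proof}
We have
\[
R_j=Q_jR_j+S_jY_jR_j,\qquad Y_jR_j=F_j+\eta_{z_j}\Psi_j+\sum_{i<j}Z_{ij}R_i .
\]
By \eqref{GD}, the operators $A_j^{-1/2}Q_j$, $\eta_{z_j}A_j^{-1/2}S_j$ and $n^{-1/2}A_j^{-1/2}S_jB_j^{-1/2}$ have norm $\preceq1$. By \eqref{BA}, $\|B_j^{1/2}R_i\|\preceq\|A_i^{-1/2}R_i\|$. Induction on $j$ proves \eqref{low}. In the same way, $\Phi_j=\tQ_j\Phi_j+S_j^*Y_j^*\Phi_j$ and downward induction give, for any $\Phi$,
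\[
n^{-1/2}\|\bB^{-1/2}\Phi\|_2\preceq\|\Phi\h_0\|_2+\|\bA^{1/2}L^*\Phi\|_2 .
\]
Let $\mathsf u=(\Phi,R)=\G_Z\mathsf v$ and $e^2=\|R\|_2^2+\|\Phi\h\|_2^2$. The two bounds give $\|\sD_Z^{-1/2}\mathsf u\|_2\preceq n^\epsilon e+\|\sD_Z^{1/2}\mathsf v\|_2$. Pairing $\G_Z^{-1}\mathsf u=\mathsf v$ with $(-\Phi,R)$ and taking real parts gives $e^2\le\|\sD_Z^{1/2}\mathsf v\|_2\|\sD_Z^{-1/2}\mathsf u\|_2$. The last claim follows.
\end{proof}

As in \eqref{calc}, the bound on $\G_Z$ extends to $\NN(X)$ and to all derivatives, with $n^{C\epsilon}$ on the right hand side. We also record a consequence of \eqref{low} and \eqref{BA}. If $U$ is an isometry with $XU=UZ$, then its columns satisfy
\begin{equation}\label{Ulow}
\|A_j^{-1/2}U_j\|\preceq1,\qquad \|B_z^{1/2}U_j\|\preceq1\quad\text{for all }z\in\DD .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dep}(i)]
We work on $\cE$ and first prove the following implication:
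\begin{equation}\label{noJordan}
\|w\|=\|u\|=1,\quad \|A_z^{-1/2}w\|\preceq1,\quad (X-z)u=tw\qquad\Longrightarrow\qquad n|t|^2\preceq1 .
\end{equation}
Take $\Lambda=n^{C_1\xi}\ge\|A_z^{-1/2}w\|$ with $C_1$ large. Choose scales $\eta^{(0)}<\eta$ at which $K$ equals $\Lambda^4$ and $\Lambda^{60}$, respectively. Decompose $w=\sum_{j\ge0}w^{(j)}$ spectrally for $|Y|$. Here $w^{(0)}$ corresponds to the singular values below $\eta^{(0)}$, and the other $O(\log n)$ pieces correspond to dyadic bands around scales $\eta^{(j)}\le1$. Then $\|w^{(j)}\|^2\lesssim\Lambda^2/K^{(j)}$ for $j\ge1$, and $\|w^{(0)}\|\ge1/2$.

The second bound in \eqref{two} gives $\tau\preceq\|\tQ^{1/2}w^{(0)}\|^2$. For $j\ge1$ we claim that
\[
\|\tQ^{1/2}w^{(j)}\|^2\preceq\tau\Lambda^2\big(1/K^{(j)}+K^{-1/12}\big)\lesssim\tau\Lambda^{-2}.
\]
If $\eta^{(j)}\le\eta$, this is the first bound in \eqref{two}. Otherwise the same bound for $X^*$ gives $\|\tQ^{1/2}(Q^{(j)})^{1/2}\|^2\preceq\tau^{(j)}K^{11/12}$, and we use $\tau^{(j)}/K^{(j)}\le\tau/K$. Thus $\tau\preceq w^*\tQ w$ if $C_1$ is large. Since $|t|^2w^*\tQ w=u^*Y^*\tQ Yu\le\eta^2$, we get $|t|^2\preceq K/n$. This proves \eqref{noJordan}.

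We now prove $n\dep(E)\preceq1$ by induction on $k$; this suffices because $\xi$ is arbitrary. It is enough to bound $\|Y_kU_k\|$ for the last vector of some Schur basis $U$ of $E$. Let $\Lambda$ again be a large power of $n^\xi$.

Suppose first that the spectrum of $X|_E$ has diameter at most $k\Lambda n^{-1/2}$. By the induction hypothesis, \eqref{Ulow} applies to the first $k-1$ columns. For $j<k$, the vector $Y_kU_j$ is a combination of these columns with coefficients $\preceq n^{-1/2}$. So \eqref{low}, used with one column and the point $z_k$, gives $\|A_k^{-1/2}U_j\|\preceq1$. Since $Y_kU_k$ lies in the span of these columns, \eqref{noJordan} applies.

Otherwise the spectrum splits into two groups at distance at least $\Lambda n^{-1/2}$, and $E=E_1\oplus E_2$ accordingly. Concatenate Schur bases of $E_1$ and $E_2$. Call the last vector $u$, with diagonal entry $z_k$, and let $R$ be the matrix of the others. Thus $XR=RZ$ with $Z$ block diagonal and triangular. By induction, \eqref{Ulow} and \eqref{AB}, two basis vectors from different groups have inner product $\preceq(\sqrt n|z_i-z_j|)^{-1}$. Hence the basis is almost orthonormal, and with $\Sigma=R^*R$,
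\[
\|[Z,\Sigma^{-1}]\|+\|(Z-z_k)R^*u\|+\|Y_ku\|\preceq n^{-1/2}.
\]
The last Schur vector of $E$ is a bounded multiple of $u-R\Sigma^{-1}R^*u$. The image of this vector under $Y_k$ is $Y_ku-R(Z-z_k)\Sigma^{-1}R^*u$, which has norm $\preceq n^{-1/2}$.
\end{proof}

\subsection{Small singular values}

\begin{lemma}\label{crowd}
Fix $\kappa>0$, $0<\gamma<\beta\kappa^2-(2-\beta)\kappa$ and a small $\epsilon>0$. If $\xi$ is small enough, then uniformly in $z\in\DD$,
\[
\P\big(q(z,n^{-\epsilon}\eta_z)\ge\kappa\big)\le n^{-\gamma\epsilon}.
\]
On compact subsets of $\{|z|<1,\ \Im z\ne0\}$, any $\gamma<2\kappa^2$ is allowed in both symmetry classes.
\end{lemma}

\begin{proof}
Let $n^{-\epsilon}\eta_z\le\eta\le\eta_z$. Since $Q$ and $\tQ$ increase in $\eta$, on $\cE$ we have
\begin{equation}\label{QS}
|\Tr QS|\le\eta^{-1}\sqrt q\,\|\tQ^{1/2}Q^{1/2}\|_2\preceq\sqrt n\,\eta_z/\eta .
\end{equation}
As $\eta\partial_\eta S=-2QS$, \eqref{BA} gives the same bound for $|\Tr S+n\bar z|$. For $V=\eta^2S^*$ we compute
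\begin{gather*}
n\Tr X^*V=n\eta^2(n-q+\bar z\Tr S^*),\qquad\text{so}\quad |n\Tr X^*V|\preceq\eta/\eta_z,\\
\dv V=q^2-1_{\beta=1}\eta^2\Tr S^*\bar S,\qquad \partial_Vq=-\Tr Q^2(1-Q)-1_{\beta=1}\eta^2\Tr Q\bar SS^* .
\end{gather*}
Each of the three traces in the second line, including its factor $\eta^2$, has modulus at most $\Tr Q(1-Q)=\frac12\eta\partial_\eta q\le q$.

Let $\theta$ be an increasing cutoff that vanishes below some $\kappa'<\kappa$ close to $\kappa$ and equals one above $\kappa$. Take $f=V\theta(q)$. Lemma \ref{tri} with $k=1$ and \eqref{cutoff} give $[f]_X\le\eta^2n^{C\epsilon}\theta(q)+n^{-D}$, and $n\eta^2\preceq n^{-1/2}$. For $\eta\le n^{-C\xi}\eta_z$, Lemma \ref{ibp} therefore gives
\[
\E\big[(\beta q^2-(2-\beta)q-o(1))\,\theta(q)\big]\le\eta\partial_\eta\E\theta(q)+n^{-D}.
\]
Integrating this differential inequality proves the first claim.

In the setting of the second claim, $\eta\preceq1/n$ and $\Tr B_z\preceq n$. The two additional real terms contain the factor $A_z^{1/2}A_{\bar z}^{1/2}$, whose norm is $\preceq n^{-1/2}$. By Lemma \ref{tri} they are $O(n^{-1/2+C\epsilon})$, so they can be absorbed into the error.
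\end{proof}

\section{Conjugation flow: Proof of Theorem \ref{thm:dep}(ii)}\label{sec:flow}

Call $Z\in\F^{k\times k}$ \emph{admissible} if its spectrum lies in $\DD$, $n\dep(Z)\le n^\xi$, and it is in Schur form. For $\beta=2$ this means that $Z$ is upper triangular. For $\beta=1$ it means that $Z$ is block upper triangular, with diagonal blocks that are real numbers or of the form
\[
\begin{pmatrix}x&p\\-p'&x\end{pmatrix},\qquad p\ge p'>0 .
\]
Such a block has eigenvalues $x\pm\mathrm i\sqrt{pp'}$ and departure $(p-p')^2$. A block diagonal unitary matrix brings $Z$ to triangular form, and it commutes with $\h$ because $\eta_z=\eta_{\bar z}$. Thus Lemma \ref{tri} applies. Indices of columns always refer to this triangular basis, and we write $w_{ij}=(1+\sqrt n|z_i-z_j|)^{-1}$.

Let $g,\tilde g\in\F^{n\times k}$ be independent standard Gaussian matrices, and define
\[
(\Phi,R)=\G_Z(\tilde g\h,g),\qquad \Sigma=R^*R,\qquad \cL R=(LR)\h^{-1}.
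\]
Given $X$, the matrices $R$ and $\Phi\h$ are centred Gaussians with covariances $\cQ=(1+\cL^*\cL)^{-1}$ and $(1+\cL\cL^*)^{-1}$. Moreover $LR=(\tilde g+\Phi\h)\h$. Fix a cutoff $\theta$ that equals one on $[0,\frac12]$ and vanishes on $[1,\infty)$. Our observable is
\[
\Upsilon=\theta\big((\log n)^2\|\Sigma-1\|_2^2+n\|[\Sigma,Z]\|_2^2\big).
\]

\begin{proposition}\label{mass}
Uniformly in admissible $Z$,
\[
\E\Upsilon\le n^{C\epsilon}\exp\Big(-(1-C\epsilon)\frac{\beta n}2\dep(Z)\Big)+n^{-D}.
\]
\end{proposition}

We first collect the properties of $R$.

\begin{lemma}\label{frame}
There are a constant $m=m(k,\epsilon,D)$ and an event $\cE_Z\subset\cE$ of probability at least $1-n^{-D}$, which depends only on the eigenvalues of $Z$, on which the following hold.
\begin{enumerate}
\item[(a)] We have $\cQ\preceq\bA$. The eigenvalues of $\cQ$ other than the $m$ largest sum to at most $n^{-\epsilon}$. In particular $\Tr\cQ\le m+1$.
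\item[(b)] With very high probability in $g,\tilde g$,
\[
\|A_j^{1/2}R_i\|+|\Sigma_{ij}|\preceq w_{ij},\qquad \|B_j^{1/2}R_i\|\preceq1,\qquad \|R^*LR\|\le n^{-1/2}.
\]
\item[(c)] Suppose that $XU=UT$ for an isometry $U\in\F^{n\times k}$ and an admissible $T$ with $\|T-Z\|\le n^{-1/2-4\epsilon}$. Then $\E_g\Upsilon\ge n^{-\epsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bound $\cQ\preceq\bA$ is \eqref{low} with $F=0$. Put $\epsilon'=\epsilon/(4k)$. By Lemma \ref{crowd}, outside an event of probability $n^{-D}$, each $Y_j$ has at most $m/k$ singular values below $n^{-\epsilon'}\eta_{z_j}$. Suppose that each column $R_j$ is orthogonal to the corresponding right singular vectors. Then $R_j=S_j^\circ Y_jR_j$, where $n^{-\epsilon'}S_j^\circ$ obeys the bounds used for $S_j$ in the proof of \eqref{low}. That proof now gives
\[
\|\bA^{-1/2}R\|_2\preceq n^{k\epsilon'}\|(LR)\h_0^{-1}\|_2=n^{-3\epsilon/4}\|\cL R\|_2
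\]
on a subspace of codimension at most $m$. The min-max principle and $\Tr\bA\preceq1$ prove (a).

(b) Let $\phi_j=\h_{jj}S_j\tilde g_j$, whose covariance is at most $n^{-2\epsilon}Q_j$. A Hermitian quadratic form in Gaussian variables differs from its mean by $O_\prec$ of its Hilbert--Schmidt norm. So \eqref{AB} and \eqref{BA} give
\begin{equation}\label{phi}
\|A_j^{1/2}\phi_i\|+|\phi_i^*\phi_j|\preceq n^{-\epsilon}w_{ij},\qquad \|B_j^{1/2}\phi_i\|\preceq n^{-\epsilon}.
\end{equation}
We have
\[
(L(R-\phi))_j=\h_{jj}(\tQ_j\tilde g_j+\h_{jj}\Phi_j)+\sum_{i<j}Z_{ij}\phi_i,\qquad \|\tQ_j\tilde g_j\|+\|\Phi\h\|_2\preceq1 .
\]
Thus \eqref{low} gives, for every $n\times k$ matrix $U$,
\begin{equation}\label{decomp}
\|\bA^{-1/2}(R-\phi-U)\|_2\preceq\|R-U\|_2+n^{-\epsilon}+\sqrt n\,\|\bB^{1/2}LU\|_2 .
\end{equation}
Taking $U=0$ and using \eqref{phi} proves the first two bounds in (b). For the last one, note that $\|A_i^{1/2}\tilde g_j\|\preceq1$. Also $\phi_i^*\tilde g_j$ differs from $\delta_{ij}\h_{jj}\Tr S_j^*$ by $O(n^{C\xi})$, and $|\Tr S_j|\lesssim n$. Hence
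\[
\|R^*LR\|\preceq\|\h\|+n\|\h\|^2\preceq n^{-1/2-2\epsilon}.
\]

(c) We have $LU=U(T-Z)$. By \eqref{Ulow} for $T$, $\sqrt n\|\bB^{1/2}LU\|_2\preceq n^{-4\epsilon}$. Therefore $\|\bA^{-1/2}U\|_2\preceq1$ by \eqref{low}. By Lemma \ref{tri}, $U-\cQ U=(\G_Z)_{21}LU$ has norm $\preceq n^{-2\epsilon}$.

Let $\varrho=n^{-C_2\xi}$ with $C_2$ large. The Cameron--Martin norm of $\cQ U$ is at most $\sqrt k$. Shifting a symmetric set by this vector and using (a), we find
\[
\P_g(\|R-\cQ U\|_2\le\varrho)\gtrsim\P_g(\|R\|_2\le\varrho)\gtrsim\varrho^{2m}.
\]
This exceeds $2n^{-\epsilon}$ when $\xi$ is small. On this event, \eqref{phi} and \eqref{decomp} give $|(\Sigma-1)_{ij}|\preceq\varrho w_{ij}$, apart from a negligible set of $g,\tilde g$. Then $\Upsilon=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mass}]
\emph{Step 1: The flow.} Let $\ell=\log(1/\epsilon)$. Define a real diagonal matrix $J$ as follows. On the $j$-th diagonal block of $Z$ it equals $3j\ell$ if the block has size one. If the block has size two, it equals
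\[
\diag(3j\ell-\vartheta,\,3j\ell+\vartheta),\qquad \vartheta=\min\{\ell,\tfrac14\log(p/p')\}.
\]
Put $Z_t=e^{tJ}Ze^{-tJ}$ and $d(t)=n\dep(Z_t)$ for $t\in[0,1]$. The flow shrinks the entries outside the diagonal blocks at rate at least $\ell$, and it moves $p$ and $p'$ towards each other. Each $Z_t$ is admissible, with the same eigenvalues, and
\begin{equation}\label{flow}
d(1)\le C\epsilon\,d(0),\qquad \sqrt n\,\|\dot Z_t\|\le C_\epsilon\sqrt{d(0)} .
\end{equation}
Up to a constant $d$ is a positive combination of exponentials, so it is convex. From now on $L,\cL,\cQ,R$ are defined with $Z_t$, while the function $\Upsilon$ of $R$ keeps the initial $Z$.

\emph{Step 2: The weight.} Let $\Omega_t(X)=\det(1+\cL^*\cL)$. The conditional density of $R$ is a constant times
\[
\Omega_t^{\beta/2}\exp\big(-\tfrac\beta2(\|R\|_2^2+\|\cL R\|_2^2)\big).
\]
With $\Xi$ uniformly distributed in the unit ball of $\F^{k\times k}$, define
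\[
\overline\Omega_t(X,R)=\E_\Xi\,\Omega_t(X+n^{-1/2}R\Xi R^*),\qquad W=(\overline\Omega_t/\Omega_t)^{\beta/2},\qquad \mu(t)=\E[W\Upsilon].
\]
Put $\mathcal U=\diag(n^{-1/2}R\otimes1_k,\,R\otimes1_k)$. Sylvester's determinant identity gives
\begin{equation}\label{sylv}
\frac{\Omega_t(X+n^{-1/2}R\Xi R^*)}{\Omega_t(X)}=\det\bigg[1+\mathcal U^*\G_{Z_t}\mathcal U\begin{pmatrix}0&\Xi\otimes1_k\\\Xi^*\otimes1_k&0\end{pmatrix}\bigg].
\end{equation}
This is a nonnegative polynomial of degree at most $2k^2$ in the real coordinates of $\Xi$. Since all norms on such polynomials are equivalent, its mean controls its value at zero and its gradient on the unit ball. Hence, deterministically,
\begin{equation}\label{weight}
W\gtrsim1,\qquad |D_{RMR^*}\log\overline\Omega_t|\lesssim\sqrt n\,\|M\|\quad\text{for }M\in\F^{k\times k}.
\end{equation}
Here $D_V$ is the real directional derivative in $X$ at fixed $R$.

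The flow conjugates $\cL$ by right multiplication with $e^{tJ}$, which commutes with $\h$. Therefore $\partial_t\log\Omega_t$ is, up to a factor $\pm2$, the trace of this generator against $\cQ-(1+\cL\cL^*)^{-1}$. Its modulus is at most $4\|J\|\Tr\cQ$. A perturbation of $X$ of rank $k$ changes $\Tr\cQ$ by at most $k^2$. So on $\cE_Z$,
\begin{equation}\label{tder}
|\partial_t\log\overline\Omega_t|\le4\|J\|(m+1+k^2).
\end{equation}

\emph{Step 3: Exchanging the derivatives.} On the support of $\Upsilon$ define
\[
V=R\dot Z_t\Sigma^{-1}R^*,\qquad f=\E_g[VW\Upsilon].
\]
Since $VR=R\dot Z_t$, we have $(\partial_t+D_V)(XR-RZ_t)=0$. Write $\E_g[W\Upsilon]$ as an integral over $R$. In this integral $V$ and $\Upsilon$ do not depend on $X$, and the real divergence of $f$ is $\beta\Re\dv f$. We obtain the exact identity
\begin{equation}\label{exact}
\partial_t\E_g[W\Upsilon]+\beta\Re\dv f=\frac\beta2\,\E_g\big[W\Upsilon\,(\partial_t+D_V)\log\overline\Omega_t\big].
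\end{equation}

We next bound $[f]_X$ on $\cE_Z$. The covariance bounds give $|R_{ai}|\preceq n^{-1/2}$ and $|\Phi_{ai}|\le n^{1/2+C\epsilon}$. By Lemma \ref{tri} and \eqref{AB}, every derivative of $R$ on $\NN(X)$ has the form $\bA^{1/2}u$ with $\|u\|_2\le n^{C\epsilon}$. With Lemma \ref{frame}(b), it follows that the entries of
\[
\sqrt n\,R,\qquad \Sigma,\qquad \sqrt n\,[\Sigma,Z],\qquad \sD_{Z_t}^{1/2}\mathcal U,\qquad \mathcal U^*\G_{Z_t}\mathcal U
\]
and all their derivatives are $O(n^{C\epsilon})$; for $\sD_{Z_t}^{1/2}\mathcal U$ the bound holds in norm. By \eqref{sylv} and \eqref{weight}, $W$ and its derivatives are also $O(n^{C\epsilon})$. In particular $\mu(1)\le n^{C\epsilon}$. Using \eqref{cutoff}, we get
\[
[f]_X\le n^{-3/2+C\epsilon}\,\E_g[W\Upsilon]+n^{-D}.
\]
By Lemma \ref{ibp}, we may thus replace $\E\dv f$ by $n\E\Tr X^*f$, with an error $o(\mu(t))+n^{-D}$.

\emph{Step 4: The differential inequality.} From $XR=RZ_t+LR$ we have
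\[
\Tr X^*V=\Tr Z_t^*\dot Z_t+\Tr\Sigma^{-1}\big([Z_t^*,\Sigma]+(LR)^*R\big)\dot Z_t .
\]
The real part of the first term is $d'(t)/(2n)$. On the support of $\Upsilon$,
\[
\|[Z_t^*,\Sigma]\|\le n^{-1/2}+2\|Z_t-Z\|/\log n .
\]
We insert this, Lemma \ref{frame}(b) and \eqref{flow}, \eqref{weight}, \eqref{tder} into the expectation of \eqref{exact}. The result is
\[
\Big|\mu'(t)+\frac\beta2d'(t)\mu(t)\Big|\le C'\Big(1+\sqrt{d(0)}+\frac{d(0)}{\log n}\Big)\mu(t)+n^{-D},
\]
where $C'$ does not depend on $n$. For large $n$, the coefficient of $\mu(t)$ on the right is at most $\epsilon d(0)+C''$. By convexity, $d(0)-d(t)\ge t(1-C\epsilon)d(0)$. Gronwall's inequality now gives
\[
\mu(0)\lesssim e^{-(1-C\epsilon)\beta d(0)/2}\mu(1)+n^{-D}.
\]
Since $\E\Upsilon\lesssim\mu(0)$ at $t=0$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dep}(ii)]
By part (i), with very high probability every $k$-dimensional invariant subspace of $\F^n$ has an admissible Schur form. Fix the block structure and the order of the cells; there are boundedly many choices. The admissible matrices of this type with $n\dep\ge s\log n$ form a set of diameter $\preceq n^{-1/2}$. Choose in it an $n^{-1/2-4\epsilon}$-net, with at most $n^{C\epsilon}$ points.

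Let $Z$ be a point of the net. By Lemma \ref{frame}(c) and Markov's inequality, the probability that $X$ has an admissible Schur form within $n^{-1/2-4\epsilon}$ of $Z$ is at most $n^\epsilon\E\Upsilon+n^{-D}$. Proposition \ref{mass} and a union bound give $n^{-\beta s/2+C(1+s)\epsilon}$. As $\epsilon$ is arbitrary, this completes the proof.
\end{proof}

\section{The lower bound: Proof of Proposition \ref{prop:lower}}\label{sec:lower}

For a lower bound we may discard the ill-conditioned eigenvalues and work with true eigenvectors. Fix disjoint closed discs $I_1,I_2\subset\{|z|<1,\ \Im z>0\}$. Near these discs and their mirror images we have $\eta_z\sim n^{-1+20\xi}$ and $\tau\sim K/n$. So on $\cE$,
\begin{equation}\label{BB}
\Tr B_z\preceq n,\qquad \Tr B_zB_{z'}\preceq\frac{n^2}{1+n|z-z'|^2}.
\end{equation}
For a simple eigenvalue $\sigma$ let $Y=X-\sigma$, and let $Y^+$ be its Moore--Penrose inverse. With unit eigenvectors $r,l$ put $P=rr^*$, $\tP=ll^*$ and
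\[
\omega(\sigma)=\frac1{n|\la l,r\ra|^2}+\frac{\|Y^+\|_2^2}{n^2}.
\]
Set $\omega=\infty$ at multiple eigenvalues. We call $\sigma$ \emph{regular} if $\omega(\sigma)\le2n^{3\epsilon}$. On $\cE$, whenever the kernel of $Y$ is one-dimensional, \eqref{GD} and the identity $Y^+=S+Q^{1/2}Y^+\tQ^{1/2}$ give
\begin{equation}\label{hat}
\|A_\sigma^{-1/2}r\|+\sqrt n\,\|B_\sigma^{-1/2}l\|\preceq1,\qquad n^{-1/2}\|A_\sigma^{-1/2}Y^+B_\sigma^{-1/2}\|\preceq1+\frac{\|Y^+\|}n .
\end{equation}

We use two results of Tao and Vu \cite{TV}. The first is the circular law: the empirical eigenvalue distribution converges to the uniform law on the unit disc. The second is \cite[Theorem 2.1]{TV}: for every $D$ there is $C_D$ such that $\P(\|(X-z)^{-1}\|\ge n^{C_D})\le n^{-D}$, uniformly for bounded $z$.

\begin{lemma}\label{regular}
With very high probability, every disc of radius $n^{-1/2}$ near $I_1\cup I_2$ contains $\preceq1$ eigenvalues. The expected number of eigenvalues in $I_1\cup I_2$ with $\omega>n^{3\epsilon}$ is $o(n)$.
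\end{lemma}

\begin{proof}
Fix $z_0$ and let $h(z)=\log\det(Y^*Y+\eta_{z_0}^2)\ge\log|\det Y|^2$. At $z_0$ the difference of the two sides is $O(q\log n)$, by the bound on the least singular value. Also $\partial_z\partial_{\bar z}h\preceq n$ near $z_0$. Jensen's formula on the disc of radius $2n^{-1/2}$ around $z_0$ proves the first claim.

Let $\lambda_2$ be the second smallest singular value of $X-\sigma$. If $\lambda_2>n^{-1-\epsilon}$ and $|\la l,r\ra|>n^{-1/2-\epsilon}$, then $\omega\preceq n^{2\epsilon}$ by \eqref{ll1}. We consider the two remaining cases.

Suppose $\lambda_2\le n^{-1-\epsilon}$, and take $\eta=n^{-1-\epsilon+\xi}$. Since $\partial_zq=\Tr QS$, \eqref{QS} shows that $q(z,\eta)\ge1.9$ on a disc of radius $n^{-1/2-\epsilon-C\xi}$ around $\sigma$. For fixed $z$ this has probability at most $n^{-6\epsilon}$, by Lemma \ref{crowd}.

Suppose instead that $\lambda_2>n^{-1-\epsilon}$ and $|\la l,r\ra|\le n^{-1/2-\epsilon}$. For $z=\sigma+w$ with $|w|\le n^{-1/2-2\epsilon}$, the vector $u=r+wY^+r$ satisfies $\|u\|\ge1$ and
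\[
(X-z)u=-w\tP r-w^2Y^+r .
\]
By \eqref{hat} and \eqref{BA}, for $\eta\le\eta_z$,
\[
\eta\,\|(1-Q(z,\eta))^{1/2}u\|=\|\tQ(z,\eta)^{1/2}(X-z)u\|\preceq n^{-1-3\epsilon}.
\]
Hence $q(z,n^{-1-3\epsilon+C\xi})\ge0.99$. For fixed $z$ this has probability at most $n^{-5\epsilon}$.

In both cases we integrate over $z$, divide by the area of the disc, and use the first claim to bound the overlap of the discs. The expected number of such eigenvalues is $\preceq n^{1-4\epsilon}+n^{1-\epsilon}$.
\end{proof}

Regular eigenvalues are stable. Let $\Pi=P\tP/\Tr P\tP$ be the spectral projection. The standard perturbation formulas are
\begin{equation}\label{pert}
\begin{gathered}
\dd\sigma=\Tr\Pi\,\dd X,\qquad \dd Y=\dd X-\dd\sigma,\\
\dd P=-Y^+\dd Y\,P-P\,\dd Y^*Y^{+*},\qquad \dd\tP=-\tP\,\dd Y\,Y^+-Y^{+*}\dd Y^*\tP,\\
\dd Y^+=-Y^+\dd Y\,Y^++Y^+Y^{+*}\dd Y^*\tP+P\,\dd Y^*Y^{+*}Y^+ .
\end{gathered}
\end{equation}
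Freeze $A=A_\sigma$ and $B=B_\sigma$, and rewrite these formulas in the variables
\begin{equation}\label{vars}
\sqrt n\,\sigma,\quad A^{-1/2}PA^{-1/2},\quad nB^{-1/2}\tP B^{-1/2},\quad n^{-1/2}A^{-1/2}Y^+B^{-1/2},\quad (n\Tr P\tP)^{-1}.
\end{equation}
The result is a closed polynomial system, driven by $\sqrt nB^{1/2}\dd X\,A^{1/2}$. Its coefficients are $A$, $B/n$ and $B^{1/2}A^{1/2}$, all of norm $\preceq1$. At a regular eigenvalue the last four variables are $O(n^{C\epsilon})$ by \eqref{hat}. Consequently, each derivative of the variables \eqref{vars} or of $\omega$ in a direction $W$ costs a factor at most
\begin{equation}\label{cost}
n^{C\epsilon}\sqrt n\,\|B^{1/2}WA^{1/2}\| .
\end{equation}
For matrix units this is $O(n^{C\epsilon})$. By continuation of the system, these bounds persist on $\NN(X)$. The same argument applies starting from any $X'\in\NN(X)$, since \eqref{hat} holds there by \eqref{calc}.

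A \emph{pair} means $(\sigma_1,\sigma_2)\in I_1\times I_2$ if $\beta=2$, and $(\sigma_1,\sigma_2)=(\sigma_1,\bar\sigma_1)$ with $\sigma_1\in I_1$ if $\beta=1$. With $\delta=\sigma_2-\sigma_1$, so that $|\delta|\sim1$, define
\[
y_{12}=\frac\beta2n|\delta|^2\Tr P_1P_2,\qquad \tilde y_{12}=\frac\beta2n|\delta|^2\Tr\tP_1\tP_2 .
\]
By \eqref{AB} and \eqref{BB}, the derivatives of these variables also obey \eqref{cost}, with the maximum taken over the two eigenvalues. Put $\varrho=n^{-1/2+C_3\epsilon}$, where $C_3$ is a large constant. Let $h_t(y)=h_0(y-t)$, where $h_0$ is a cutoff that vanishes for $y\le0$ and equals one for $y\ge1$. Write $\bar h_t=\int_0^\infty h_t(y)e^{-y}\dd y\sim e^{-t}$.

\begin{lemma}\label{expo}
Consider sums over one pair $(\sigma_1,\sigma_2)$, or over two pairs $(\sigma_1,\sigma_2),(\sigma_3,\sigma_4)$. Let $\Upsilon$ be a product of boundedly many cutoffs in the variables
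\[
\sigma_j,\quad n^{-3\epsilon}\omega(\sigma_j),\quad \varrho^{-2}|\sigma_i-\sigma_j|^2,\quad \tilde y_{12},\quad y_{34},\quad \tilde y_{34},
\]
where cutoffs in the last three variables may be translated. Assume that on the support of $\Upsilon$ all the $\sigma_j$ are regular and lie in the interiors of their discs, and that $|\sigma_2-\sigma_4|\ge\varrho$ if there are two pairs. Then, for $1\le t\lesssim\log n$,
\[
\E\sum\Upsilon h_t(y_{12})=(1+o(1))\,\bar h_t\,\E\sum\Upsilon+O(n^{-D}).
\]
\end{lemma}

\begin{proof}
Put $V=\delta P_1P_2$, $c=\Tr P_1P_2\preceq1/n$ and $\mathcal S_j=Y_j^+(1-\Pi_j)$. Then
\[
\dd P_j=-\mathcal S_j\,\dd X\,P_j-P_j\,\dd X^*\mathcal S_j^*,\qquad \mathcal S_1P_1=0,\qquad \mathcal S_2P_1=-\delta^{-1}(1-P_2)P_1 .
\]
In the real case also $\bar P_1=P_2$ and $\bar{\mathcal S}_1=\mathcal S_2$. A direct computation gives
\[
\Tr X^*V=\delta\bar\sigma_2c,\qquad \dv V=-\delta c\Tr\mathcal S_1+\frac2\beta(1-c)-c .
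\]
We have $\Tr\mathcal S_1=\Tr S+\Tr Q^{1/2}Y_1^+\tQ^{1/2}-\la l_1,Y_1^+r_1\ra/\la l_1,r_1\ra$. By \eqref{BA} and \eqref{hat}, this equals $-n\bar\sigma_1+O(n^{1/2+C\epsilon})$. Hence
\begin{equation}\label{ediv}
n\Tr X^*V-\dv V=\frac2\beta(y_{12}-1)+O(n^{-1/2+C\epsilon}).
\end{equation}

Now consider the perturbation $X+uV$ for small real $u$. The vector $r_1$ remains an eigenvector, with eigenvalue $\sigma_1+u\delta c$. At $\sigma_2$ we have
\[
Y_2+uV=Y_2(1-uP_1P_2).
\]
So $\sigma_2$ and $l_2$ are unchanged, $r_2$ moves with velocity $P_1r_2$, and $\omega(\sigma_2)$ changes at a relative rate $\preceq n^{-1/2}$. Thus $D_Vc=2c(1-c)$. At each other eigenvalue $\sigma_j$ in the sum, \eqref{AB} and \eqref{hat} give
\[
\sqrt n\,\|B_{\sigma_j}^{1/2}VA_{\sigma_j}^{1/2}\|\preceq(\sqrt n\,|\sigma_j-\sigma_2|)^{-1}\le n^{-C_3\epsilon}.
\]
By \eqref{cost}, for large $C_3$, all the variables in $\Upsilon$ have $D_V$-derivative $O(n^{-2\epsilon})$.

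In the real case the same statements hold for $\bar V=-\delta P_2P_1$, with the indices exchanged. For real functions, $2\Re\partial_V$ equals $D_V$ if $\beta=2$, and $D_V+D_{\bar V}$ if $\beta=1$. In both cases,
\begin{equation}\label{eder}
\Re\partial_Vy_{12}=\frac2\beta y_{12}+O(n^{-2\epsilon}).
\end{equation}

Let $\varphi(y)=y^{-1}e^y\int_y^\infty(h_t(u)-\bar h_t)e^{-u}\dd u$. It solves $(y-1)\varphi-y\varphi'=h_t-\bar h_t$, and $\varphi$ and its derivatives are $O(\varphi_*)$, where $\varphi_*(y)=\min\{1,e^{y-t}\}$. Define a measure by $\nu(F)=\E\sum\Upsilon F(y_{12})$. The function $f=\sum V\Upsilon\varphi(y_{12})$ is smooth because of the cutoffs. By \eqref{cost} and \eqref{cutoff},
\[
[f]_X\le n^{-3/2+C\epsilon}\sum\Upsilon\varphi_*(y_{12})+n^{-D}.
\]
Lemma \ref{ibp}, \eqref{ediv} and \eqref{eder} yield
\[
|\nu(h_t)-\bar h_t\nu(1)|\le n^{-\epsilon}\nu(\varphi_*)+n^{-D}.
\]
Let $\Theta$ be the supremum of $e^t\nu([t,\infty))$ over $0\le t\le C\log n$. Then $\nu(\varphi_*)\le(t+1)e^{-t}\Theta$. The last display first gives $\Theta\lesssim\nu(1)+n^{-D}$, and then the lemma.
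\end{proof}

The lemma also holds with $I_1$ and $I_2$ exchanged. By passing to $X^*$, it holds with $y$ and $\tilde y$ exchanged.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\psi_{12}$ be a product of cutoffs of two kinds. The first kind localise the pair inside its discs and are not identically zero. The second kind equal one for $\omega\le n^{3\epsilon}$ and vanish for $\omega\ge2n^{3\epsilon}$. By the circular law and Lemma \ref{regular}, the bounded random variable $n^{-\beta}\sum\psi_{12}$ converges in probability to a constant $c_0>0$.

Set $t_j=1+\frac\beta2s_j\log n$ and
\[
N=\sum\psi_{12}\,h_{t_1}(y_{12})\,h_{t_2}(\tilde y_{12}),\qquad p=\bar h_{t_1}\bar h_{t_2}\sim n^{-\beta(s_1+s_2)/2}.
\]
Then $p_n\ge\P(N>0)$. Two applications of Lemma \ref{expo} give $\E N=(c_0+o(1))n^\beta p$.

We bound $\E N^2$ by inserting cutoffs that cover three regions.
\begin{itemize}
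\item If $|\sigma_2-\sigma_4|\ge\varrho$, four applications of Lemma \ref{expo} bound the contribution by $(1+o(1))(\E N)^2$.
\item If $|\sigma_2-\sigma_4|\le3\varrho$ and $|\sigma_1-\sigma_3|\ge\varrho$, a region needed only for $\beta=2$, we exchange the roles of the discs. By the first claim of Lemma \ref{regular}, the contribution is at most $p^2n^{3+C\epsilon}=o((\E N)^2)$.
\item If both distances are at most $3\varrho$, the same claim bounds the contribution by $n^{C\epsilon}\E N$.
\end{itemize}
By the Cauchy--Schwarz inequality,
\[
p_n\ge\frac{(\E N)^2}{\E N^2}\ge\frac1{1+o(1)+n^{C\epsilon}/\E N}.
\]
Since $\E N\sim n^{-\beta(s_1+s_2-2)/2}$ and $\epsilon$ is arbitrary, both assertions follow.
\end{proof}

\appendix
\section{Proof of Lemma \ref{ibp}}\label{app}

We omit additive errors $n^{-D}$, which come from the event that some $|X_{ab}|$ exceeds $n^{-1/2+c/10}$. Let $x$ be a real coordinate of an entry of $X$. For a smooth function $h$, Taylor expansion around the matrix with this entry set to zero gives
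\begin{equation}\label{cum}
\E[xh]=\frac1{\beta n}\E\partial_xh+n^{-3/2}\E\mathcal Th+O\Big(n^{-2+c/2}\,\E\sup_{\NN(X)}|\partial^3h|\Big).
\end{equation}
Here $\mathcal T$ is a bounded linear combination of second derivatives in the coordinates of that entry. Stopping one order earlier gives the first term on the right with an error $O(n^{-3/2+c/2}\E\sup|\partial^2h|)$.

Apply \eqref{cum} with $h=f_{ab}$, multiply by $n$ and sum over $a,b$. The remainders contribute $O(n^{1+c/2}\E[f]_X)$, and the terms $\E\mathcal Tf_{aa}$ contribute $O(n^{1/2}\E[f]_X)$. It remains to show that for $a\ne b$,
\begin{equation}\label{odd}
|\E\mathcal Tf_{ab}|\lesssim n^{-1/2+c/2}\,\E[f]_X .
\end{equation}

For $u\in\R^n$, let $H(u,X)$ be the expression $\mathcal Tf_{ab}$ with the basis vector $e_a$ replaced by $u$, both in the matrix element $e_a^tfe_b$ and in the directions $e_ae_b^t$ of differentiation. It is a homogeneous cubic polynomial in $u$. Choose $a'\notin\{a,b\}$, and let $O_\vartheta=e^{\vartheta J}$ be the rotation in the $(a,a')$-plane; it fixes $e_b$. Put $H_\vartheta(X)=H(O_\vartheta e_a,X)$. By equivariance, $H_\vartheta(O_\vartheta XO_\vartheta^t)=H_0(X)$. Hence
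\[
\partial_\vartheta H_\vartheta=-D_{[J,X]}H_\vartheta .
\]
In the real coordinates of $X$, the operator on the right is $\sum_{i,j}\mathcal J_{ij}x_j\partial_i$, where $\mathcal J$ is antisymmetric with $O(n)$ bounded nonzero entries. Apply the lower order version of \eqref{cum} to each term. The main terms cancel by antisymmetry, and we obtain
\[
|\partial_\vartheta\E H_\vartheta|\lesssim n^{-1/2+c/2}\,\E[f]_X .
\]
Since $H$ is odd in $u$, we have $H_\pi=-H_0$. Integrating over $\vartheta\in[0,\pi]$ proves \eqref{odd}. \qed

\end{document}
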